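\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Vh}{\widehat V}
\newcommand{\oh}{\widehat\omega}
\newcommand{\Dh}{\widehat\Delta}
\newcommand{\one}{\mathbf{1}}

\title[Limits of inverse images of positive closed currents]{Limits of inverse images of positive closed currents\\ of the main bidegree on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
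\keywords{equidistribution, compact K\"ahler manifold, holomorphic endomorphism, Green current, totally invariant set}

\begin{document}

\begin{abstract}
Let $f$ be a surjective holomorphic endomorphism of a compact K\"ahler manifold, with simple action on cohomology and main dynamical degree $d_p$. We prove that there is a proper totally invariant analytic set $\Ec$ such that $d_p^{-n}(f^n)^*S$ converges to a multiple of the Green current for every positive closed $(p,p)$-current $S$ without mass on $\Ec$. For analytic sets with no component inside $\Ec$, the convergence is exponentially fast. This answers, in a stronger form, Ahn's K\"ahler version of the Dinh--Sibony conjecture. We also find the limit for every $S$: along an iterate, it is an explicit combination of finitely many Green currents carried by totally invariant subvarieties.
\end{abstract}
\maketitle

\section{Introduction}

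Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k\ge2$ and let $f$ be a surjective holomorphic self-map of $X$. Write $d_j$ for the spectral radius of $f^*$ on $H^{j,j}(X,\C)$. We assume throughout that the action of $f$ on cohomology is \emph{simple}. This means that one dynamical degree $d:=d_p$ exceeds all the others, that $d$ is a simple eigenvalue of $f^*$ on $H^{p,p}(X,\C)$, and that the remaining eigenvalues on this space have smaller modulus. Necessarily $p\ge1$. Put $L:=d^{-1}f^*$.

A positive closed $(p,p)$-current $S$ has a trace measure $\sigma_S:=S\wedge\omega^{k-p}$, of total mass $\|S\|$. The limit
\[
c(S):=\lim_{n\to\infty}\|L^nS\|
\]
exists and is a linear function of the class of $S$. The forms $L^n\omega^p$ converge to a non-zero current \cite{DNV}. We normalize it to have mass $1$ and call it the Green current $T^+$. For an analytic set $A$, let $\ell_A(x):=1+\log^+\big(1/\dist(x,A)\big)$, with $\ell_\emptyset:=1$.

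The first purpose of this paper is to decide exactly which currents are attracted by $T^+$.

\begin{theorem}\label{thm:main}
There are a proper, possibly empty, analytic set $\Ec\subset X$ with $f^{-1}(\Ec)=\Ec$, and constants $C>0$ and $0<\rho<1$, such that
\begin{equation}\label{eq:main}
\big|\langle L^nS-c(S)T^+,\varphi\rangle\big|\le C\|\varphi\|_{C^2}\int_X\min\{1,\rho^n\ell_\Ec\}\,d\sigma_S
\end{equation}
for every positive closed $(p,p)$-current $S$, every test form $\varphi$ and every $n\ge0$. Moreover, $L^nS$ converges to $c(S)T^+$ if and only if $c(\one_\Ec S)=0$. In particular, it does so whenever $S$ has no mass on $\Ec$.
\end{theorem}

Two extreme cases are well understood. When $p=k$, one pulls back points and measures; see \cite{BD,DS03,DS10} for $\P^k$ and \cite{Guedj,DNT} for general manifolds. When $f$ is an automorphism, every current equidistributes; see \cite{DS10-1,dTD} and the recent work \cite{BBR}. For non-invertible maps with $p<k$, Ahn and Vu treated non-pluripolar products \cite{AV}. Green currents of correspondences are studied in \cite{LV}. The result closest to ours is the following, which builds on \cite{DS09,Ahn16}.

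\begin{theorem}[Ahn; Theorem 1.4 in \cite{Ahn24}, for the main degree]\label{thm:ahn}
There is a proper analytic set $E$ with $f(E)\subset E$ such that $L^nS\to c(S)T^+$ exponentially fast whenever $S$ is smooth near $E$.
\end{theorem}

For an analytic set $H$, this covers the case $H\cap E=\emptyset$. Following a conjecture of Dinh and Sibony on $\P^k$ \cite[Conjecture 1.4]{DS08}, Ahn asked whether $L^n[H]\to c([H])T^+$ as soon as $H$ has pure codimension $p$ and meets each component of each proper totally invariant analytic set in the expected dimension, or not at all \cite[Question 1.6]{Ahn24}. Such an $H$ has no component in $\Ec$. The function $\ell_\Ec$ is integrable on every irreducible analytic set not contained in $\Ec$, so Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:question}
Let $H$ be an analytic set of pure codimension $p$, none of whose components lies in $\Ec$. Then $L^n[H]\to c([H])T^+$ exponentially fast. In particular, Ahn's question has a positive answer.
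\end{corollary}

Thus the dimension of $H\cap\Ec$ plays no role as long as it is less than $\dim H$. This is special to the main degree. For the squaring map of $\P^2$, the inverse images of a line through a totally invariant point do not equidistribute.

\medskip

There are three difficulties. First, $S$ is arbitrary near the set $E$ where the iterates of $f$ are highly ramified. We show that a cut-off function $h$ changes the mass of the inverse images in a controlled way, with an error governed by $dd^ch$ and independent of time. This is where $d_{p+1}<d_p$ is used, and it allows us to discard a neighborhood of $E$. Second, $E$ is only forward invariant. We convert the mass of $L^NS$ near $E$ into a count of preimages of points, which leaves only the totally invariant part of $E$. The count is in the spirit of \cite{BD,DS03}. Away from $E$ we follow the strategy of \cite{DS09,Ahn16,Ahn24}, which balances a H\"older estimate against a logarithmic loss, but we regularize only once. Third, to treat currents carried by $\Ec$ we must work on singular subvarieties, where the simplicity hypothesis is not available. We replace it by an inequality from Hodge theory.

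\medskip

Call an irreducible analytic set $V$ \emph{exceptional} if $f^{-N}(V)=V$ for some $N\ge1$ and $V$ supports a positive closed $(p,p)$-current $S$ with $c(S)>0$. Our second result describes the limit of every current.

\begin{theorem}\label{thm:all}
There are only finitely many exceptional sets $V_0=X,V_1,\dots,V_r$. There are an integer $N\ge1$ and positive closed $(p,p)$-currents $T_0=T^+,T_1,\dots,T_r$ of mass $1$ with the following properties.
\begin{enumerate}
\item The current $T_i$ is supported in $V_i$, has no mass on proper analytic subsets of $V_i$, and satisfies $L^NT_i=T_i$.
\item Let $Z_i$ be the complement in $V_i$ of the exceptional sets strictly contained in $V_i$. For every positive closed $(p,p)$-current $S$,
\[
\lim_{n\to\infty}L^{nN}S=\sum_{i=0}^r c(\one_{Z_i}S)\,T_i .
\]
\item If $S$ is the current of integration on an analytic set, the convergence is exponentially fast.
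\end{enumerate}
\end{theorem}

In particular, the positive closed $(p,p)$-currents fixed by $L^N$ form the simplicial cone generated by the $T_i$. As an example, take $X=\P^1\times Y$ and $f(z,y)=(z^2,g(y))$, where $g$ is a surface automorphism of positive entropy. Then $p=2$, and the proper exceptional sets are $\{0\}\times Y$ and $\{\infty\}\times Y$. A curve which dominates $\P^1$ meets both of them, and it equidistributes.

All our statements concern the main bidegree. The results of \cite{Ahn24} also apply in lower bidegrees, where we prove nothing new.

\medskip
\noindent\textbf{Notation.} The letters $C$ and $\rho$ denote constants $C>0$ and $0<\rho<1$ which may increase from line to line. They, and the constants implicit in $\lesssim$, depend only on $f$, on the analytic sets under consideration and on fixed auxiliary choices. They do not depend on the currents or on the parameters $n,N,s,t$. We write $\|R\|_{C^{-2}}$ for the supremum of $|\langle R,\varphi\rangle|$ over $\|\varphi\|_{C^2}\le1$; exponential convergence refers to this norm. Preimages of points are counted with multiplicity. We put $l:=k-p$.

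\section{Preliminaries}

\subsection{Currents}
Let $\Cc_j$ be the cone of positive closed $(j,j)$-currents on $X$. We use two facts which hold on any compact K\"ahler manifold.
\begin{itemize}
\item[(a)] The restriction of a positive closed current to an analytic or constructible set is closed. A positive closed current supported in a submanifold is a current on that submanifold. See \cite[Chapter III]{Demailly}.
\item[(b)] Every positive closed current $S$ is a weak limit of differences $S_i^+-S_i^-$ of smooth positive closed forms with $\|S_i^\pm\|\lesssim\|S\|$ \cite[Theorem 1.1]{DS04}.
\end{itemize}

The map $f$ is finite and open \cite[Lemma 4.7]{DNV}, and $f_*f^*=f^*f_*=d_k$ on cohomology. By \cite[Theorem 1.1]{DS07}, $f^*$ extends to a weakly continuous operator on $\Cc_j$, and $f^*S$ has no mass on $f^{-1}(A)$ if $S$ has none on $A$. For a continuous function $h$, put $f_*h(x):=\sum_{f(y)=x}h(y)$. Then
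\begin{equation}\label{eq:proj}
f_*(h\,f^*S)=(f_*h)\,S .
\end{equation}
This is clear for smooth $S$, and follows in general from (b). We write $P:=d_k^{-1}f_*$ on functions, and $L^n(hS):=(h\circ f^n)L^nS$.

Masses are computed in cohomology. Hence there is $0<\rho_0<1$ such that
\begin{equation}\label{eq:growth}
\big|\|L^nS\|-c(S)\big|\lesssim\rho_0^n\|S\|\ \text{ for }S\in\Cc_p,\qquad
\|L^nS\|\lesssim\rho_0^n\|S\|\ \text{ for }S\in\Cc_j,\ j\ne p .
\end{equation}
We extend $c$ linearly; it satisfies $c(LS)=c(S)$. Every smooth real $(p,p)$-form is bounded by a multiple of $\omega^p$, so $c(\omega^p)>0$. Fix once and for all $\delta>1$ with
\begin{equation}\label{eq:delta}
\delta^k\rho_0<1 .
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\pi:M\to X$ be a holomorphic map from a compact K\"ahler manifold. Every positive closed current $S$ supported in $\pi(M)$ equals $\pi_*R$ for some positive closed current $R$ on $M$ with $\|R\|\lesssim\|S\|$.
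\end{lemma}

\begin{proof}
By (a) we may assume $M$ connected. We use induction on the dimension of $A:=\pi(M)$. Let $\widehat X\to X$ be an embedded resolution of $A$, with strict transform $\widehat A$. After a K\"ahler modification of $M$, the map $\pi$ factors through $\widehat A$. Choose a dense Zariski open set $A^\circ\subset A_{\rm reg}$ over which the resolution is an isomorphism and $\pi$ is a submersion.

Consider a surjective holomorphic map between compact K\"ahler manifolds. By (b), the pull-back of a positive closed current, taken over a Zariski open set where the map is a submersion, has mass bounded by a constant times the original mass. Its trivial extension is closed by the Skoda--El Mir theorem. Apply this to $\widehat X\to X$ and then to $M\to\widehat A$. We obtain a positive closed current $R^\circ$ on $M$, of mass $\lesssim\|S\|$, which extends the pull-back of $\one_{A^\circ}S$. If $j$ is the generic fiber dimension and $\omega_M$ is a K\"ahler form, then $\pi_*(R^\circ\wedge\omega_M^j)$ is a fixed positive multiple of $\one_{A^\circ}S$.

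The rest of $S$ is supported in $A\setminus A^\circ$. It is lifted by induction, using resolutions of the components of $\pi^{-1}(A\setminus A^\circ)$.
\end{proof}

\subsection{Cut-off functions}
Let $A$ be a proper analytic subset of $X$. There is a function $u_A\le-1$ such that $e^{2u_A}$ is smooth, $dd^cu_A\ge-C\omega$, and $-u_A$ is comparable to $\ell_A$; see \cite[Lemma 2.1]{DP}. Fix a smooth concave increasing function $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(x)\le x$ and $\vartheta=1$ on $[2,\infty)$. For $t\ge1$, put $h_{A,t}:=\vartheta(-u_A/t)$. This smooth function equals $1$ on $\{u_A\le-2t\}$, and
\begin{equation}\label{eq:cutoff}
0\le h_{A,t}\lesssim\min\{1,\ell_A/t\},\qquad dd^ch_{A,t}\le Ct^{-1}\omega,\qquad\|h_{A,t}\|_{C^2}\le e^{Ct}.
\end{equation}

\subsection{Totally invariant subvarieties}\label{sec:V}
Let $V$ be an irreducible analytic set of dimension $m$ with $f^{-1}(V)=V$. Theorem \ref{thm:main} only needs $V=X$, where the constructions of this subsection are trivial. Put $q:=m-l$. Until Section \ref{sec:Green}, we assume $q\ge1$ unless stated otherwise.

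Let $\pi:\Vh\to V$ come from an embedded resolution by blow-ups with smooth centers. We identify forms and functions on $X$ with their pull-backs to $\Vh$. There is a K\"ahler form $\oh\ge\omega$ on $\Vh$ such that $C\{\omega\}-\{\oh\}$ is the class of an effective real divisor. Masses on $\Vh$ are taken with respect to $\oh$.

The map $f^n$ induces a meromorphic self-map of $\Vh$. Let $\Gamma_n$ be a K\"ahler resolution of its graph. Denote the two projections by $\pi_0,\pi_n:\Gamma_n\to\Vh$, so that $\pi_0$ is bimeromorphic and $\pi\pi_n=f^n\pi\pi_0$. Let $\mu_V$ be the local multiplicity of $f:X\to X$ at a generic point of $V$, and put $\lambda:=d/\mu_V$. For a smooth closed real $(j,j)$-form $\alpha$ on $\Vh$, we have
\begin{equation}\label{eq:graph}
L^n\pi_*\alpha=\lambda^{-n}\,\pi_*(\pi_0)_*\pi_n^*\alpha .
\end{equation}
Indeed, both sides are supported in $V$ and have no mass on its proper analytic subsets. They agree near a generic point of $V$ by (a) and \eqref{eq:proj}.

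Define
\[
D_j(n):=\lambda^{-n}\int_{\Gamma_n}\pi_n^*\oh^j\wedge\pi_0^*\oh^{m-j}.
\]
All factors are semi-positive. So the integral does not decrease when the factors $\oh$ are replaced one at a time by $C\omega$. By \eqref{eq:graph} and \eqref{eq:growth},
\begin{equation}\label{eq:degrees}
D_j(n)\lesssim\big\|L^n([V]\wedge\omega^j)\big\|\lesssim
\begin{cases}1&\text{if }j=q,\\ \rho_0^n&\text{if }j\ne q.\end{cases}
\end{equation}

\section{Regularization of positive closed currents}\label{sec:reg}

We use the Green kernel of Bost--Gillet--Soul\'e \cite{BGS}, in the form given in \cite{DS10-1} and recalled in \cite[Section 2.3]{Ahn24}. Let $Y$ be the blow-up of $\Vh\times\Vh$ along the diagonal, with exceptional divisor $\Dh$ and K\"ahler form $\Omega$. The two projections $\Pi_1,\Pi_2:Y\to\Vh$ are submersions, and so are their restrictions to $\Dh$. For a form or current $K$ on $Y$, put
\[
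\Lc^K(R):=(\Pi_2)_*(K\wedge\Pi_1^*R).
\]

Choose a smooth closed form $\alpha_{\Dh}$ and a function $u\le-1$ with $dd^cu=[\Dh]-\alpha_{\Dh}$. The cited construction gives smooth real $(m-1,m-1)$-forms $\eta$ and $\zeta$ such that $\eta$ is closed, $\Lc^{[\Dh]\wedge\eta}$ is the identity, and
\begin{equation}\label{eq:kernel}
R=\alpha_R+dd^c\Lc^{u\eta-\zeta}(R)
\end{equation}
for every closed $(q,q)$-current $R$ on $\Vh$. Here $\alpha_R$ is a smooth closed form which depends only on the class of $R$, and linearly so. Also $\Lc^{[\Dh]\wedge\Omega^{m-1}}=c_0\,\mathrm{id}$ for some $c_0>0$.

If $K$ is smooth, or is $u$ times a smooth form, then $\Lc^K$ and its transpose preserve smooth forms. Indeed, both projections are locally trivial fibrations of the pair $(Y,\Dh)$, and locally $u$ is $\log|z|$ plus a smooth function, where $z$ defines $\Dh$. Hence $\Lc^K$ acts continuously on currents. If $K$ is smooth of bidegree $(m,m)$, then $\Lc^K$ is bounded from currents of finite mass to forms with $L^{1+1/m}$ coefficients \cite[Lemma 2.1]{DS04}.

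For $s\ge1$, let $u_s$ be a smooth regularized maximum of $u$ and $-s$. We take it so that $\max(u,-s)\le u_s\le\max(u,1-s)$. Choose $C_0$, independent of $s$, with $dd^cu_s+C_0\Omega\ge\Omega$ and $C_0\Omega\ge\alpha_{\Dh}$. For a positive closed $(q,q)$-current $R$ on $\Vh$, define
\begin{align*}
R'&:=dd^c\Lc^{u_s\eta-\zeta}(R),& R''&:=-dd^c\Lc^{(u_s-u)\eta}(R),\\
W&:=\Lc^{(u_s-u)\Omega^{m-1}}(R),& Q&:=\Lc^{(dd^cu_s+C_0\Omega)\wedge\Omega^{m-1}}(R).
\end{align*}
By \eqref{eq:kernel}, we have $R-\alpha_R=R'+R''$.

\begin{lemma}\label{lem:reg}
The following hold uniformly in $s$.
\begin{enumerate}
\item $W$ is positive, $\|W\|\lesssim e^{-s}\|R\|$, and $\pm\Lc^{(u_s-u)\eta}(R)\le CW$.
\item $Q$ is positive and closed, $\|Q\|\lesssim\|R\|$, and $Q=c_0R+Q_0+dd^cW$. Here $Q_0$ is positive and closed, with $\|Q_0\|_{L^{1+1/m}}\lesssim\|R\|$.
\item $R-R''$ is a difference of two positive closed currents, each at most $CQ$.
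\end{enumerate}
\end{lemma}

\begin{proof}
The forms $C\Omega^{m-1}\pm\eta$ are strongly positive for large $C$. We have $0\le u_s-u\le(1-s-u)^+$, and the integral of the last function over any fiber of $\Pi_1$ is $O(e^{-s})$. This gives (1).

For (2), take $Q_0:=\Lc^{(C_0\Omega-\alpha_{\Dh})\wedge\Omega^{m-1}}(R)$ and use the equation for $dd^cu$. The mass of $Q$ is computed in cohomology.

For (3), note that $R-R''=\Lc^{(\alpha_{\Dh}+dd^cu_s)\wedge\eta}(R)$. Expand the product after writing
\[
\alpha_{\Dh}+dd^cu_s=(dd^cu_s+C_0\Omega)-(C_0\Omega-\alpha_{\Dh}),\qquad\eta=(\eta+C\Omega^{m-1})-C\Omega^{m-1}.\qedhere
\]
\end{proof}

\section{Analytic multiplicative cocycles}\label{sec:cocycle}

\subsection{Local multiplicity of the iterates}
Let $\nu:V'\to V$ be the normalization. The map $f$ lifts to a finite open map $f'$ of $V'$. We use a distance on $V'$ which is locally equivalent to the Euclidean distance in local embeddings. Holomorphic maps are then Lipschitz.

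Let $\mu_n(y)$ be the local degree of $f'^n$ at $y$, and put $\mu_{-n}(x):=\max_{f'^n(y)=x}\mu_n(y)$. These functions are upper semicontinuous for the Zariski topology, and $(\mu_n)$ is a multiplicative cocycle. Dinh's theorem \cite[Theorem 1.2]{Dinh09} says that $\mu_{-n}^{1/n}$ converges pointwise to a function $\mu_-$. It also says that, for every $a>\inf\mu_-$, the set $\{\mu_-\ge a\}$ is a proper analytic set mapped into itself by $f'$. Here $\inf\mu_-=1$, as one sees at a very general point. Define
\[
E':=\{\mu_-\ge\delta^{1/2}\},\qquad E:=\nu(E').
\]
Then $E$ is a proper analytic subset of $V$, and $f(E)\subset E$.

\begin{lemma}\label{lem:mult}
There are integers $N_0\ge1$ and $2\le b\le\delta^{N_0}$ such that $\mu_{-N_0}\le b$ on $V'\setminus E'$.
\end{lemma}

\begin{proof}
The Zariski open sets $\{\mu_{-n}<\delta^{n/2}\}$ cover $V'\setminus E'$, so finitely many of them do. A backward orbit starting outside $E'$ stays outside $E'$. It can therefore be cut into blocks of bounded length $j$ and multiplicity less than $\delta^{j/2}$, followed by a remainder of bounded length. Hence $\mu_{-n}\lesssim\delta^{n/2}$ outside $E'$, and any large $N_0$ works.
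\end{proof}

\subsection{The totally invariant part of $E$}
We use the \L ojasiewicz inequality in the following form \cite{BM}. If $g_1,g_2\ge0$ are continuous subanalytic functions on a compact set, and $g_2$ vanishes wherever $g_1$ does, then $g_1\gtrsim g_2^C$. Put
\[
\Ec_V:=\{x\in X:\ f^{-n}(x)\subset E\text{ for all }n\ge0\}.
\]

\begin{lemma}\label{lem:drift}
The set $\Ec_V$ is analytic and $f^{-1}(\Ec_V)=\Ec_V$. There is $0<\theta<1$ such that
\[
P^Nh_{E,t}\lesssim\theta^N+\frac{\ell_{\Ec_V}+N}{t}\qquad\text{for all }N\ge0,\ t\ge1.
\]
\end{lemma}

\begin{proof}
We may assume $E\ne\emptyset$. The set $\{x:f^{-n}(x)\subset E\}=X\setminus f^n(X\setminus E)$ is closed and constructible, hence analytic. These sets decrease because $f(E)\subset E$. So they equal $\Ec_V$ for all $n$ at least some $N_1\ge1$. Clearly $f^{-1}(\Ec_V)\subset\Ec_V$. The decreasing sequence $f^{-n}(\Ec_V)$ is stationary, and surjectivity gives $f^{-1}(\Ec_V)=\Ec_V$.

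Let $h:=\min\{1,\ell_E/t\}$. Since $f$ is Lipschitz and preserves $E$ and $\Ec_V$, we have
\[
h(y)\le h(f(y))+C/t,\qquad\ell_{\Ec_V}(y)\le\ell_{\Ec_V}(f(y))+C .
\]
The continuous function $x\mapsto\max_{f^{N_1}(y)=x}\dist(y,E)$ vanishes exactly on $\Ec_V$. By the \L ojasiewicz inequality, at least one $y\in f^{-N_1}(x)$ satisfies $\ell_E(y)\le C\ell_{\Ec_V}(x)$. Therefore
\[
P^{N_1}h\le(1-d_k^{-N_1})h+C\ell_{\Ec_V}/t .
\]
Iterate this inequality, using $P^j\ell_{\Ec_V}\le\ell_{\Ec_V}+Cj$ and $P^jh\le h+Cj/t$. We conclude by \eqref{eq:cutoff}.
\end{proof}

\section{H\"older continuity}

The next lemma adapts \cite[Section 4]{DS10} to a normal space.

\begin{lemma}\label{lem:pairing}
Let $t\ge1$, and let $x,x'\in V'$ be at distance at least $e^{-t}$ from $E'$. The points of $f'^{-n}(x)$ and $f'^{-n}(x')$ can be paired so that paired points are at distance at most
\[
e^{C(t+n)}\dist(x,x')^{1/(C\delta^n)} .
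\]
\end{lemma}

\begin{proof}
We first prove the bound $e^{Ct}\dist(x,x')^{1/b}$ for $F:=f'^{N_0}$. By compactness, we may assume that $x,x'$ lie in a small open set $U$ and that $F^{-1}(U)$ is embedded as a bounded subset of a Euclidean space. The least diameter of a collection of $b+1$ points of $F^{-1}(x)$ is a continuous subanalytic function of $x$. It does not vanish outside $E'$, by Lemma \ref{lem:mult}. So it is at least $e^{-Ct}$ at our point $x$.

The two fibers have a bounded number of points. We can thus choose a linear form $\xi$ of norm $1$ with $|\xi(y-y')|\gtrsim|y-y'|$ for all $y,y'$ in their union. Put $G_x(z):=\prod_{F(y)=x}(z-\xi(y))$. Its coefficients are polynomials in $\xi$ whose coefficients are holomorphic in $x$, by normality. Hence $|G_x-G_{x'}|\lesssim\dist(x,x')$ on a fixed large disc.

If $z$ is at distance at least $r\le1$ from every root of $G_x$, then $|G_x(z)|\ge e^{-Ct}r^b$. Take $r=e^{C't}\dist(x,x')^{1/b}$ with $C'$ large; there is nothing to prove if $r>1$. By Rouch\'e's theorem, $G_x$ and $G_{x'}$ have equally many roots in each component of the union of the discs of radius $r$ about the roots of $G_x$. This gives the claimed pairing for $F$. The same argument applies to $f'$, with $\max(2,d_k)$ in place of $b$.

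All preimages of $x,x'$ of order at most $n$ are at distance at least $e^{-t-Cn}$ from $E'$. Apply the bound for $F$ exactly $\lfloor n/N_0\rfloor$ times, and the bound for $f'$ for the remaining steps. The constants accumulate to at most the square of the one-step constant, since each step takes a root of order at least $2$.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $W$ be a smooth positive $(q-1,q-1)$-form on $\Vh$ of mass at most $\varepsilon\le1$. Assume that $dd^cW$ is a difference of smooth positive closed forms of mass at most $1$. Then, for $t\ge1$ and $n\ge0$,
\[
\int_{\{u_E\circ\pi_n\ge-2t\}}\pi_n^*W\wedge(\pi_0^*\omega+\pi_n^*\omega)^{l+1}\le e^{C(t+n)}\varepsilon^{1/(C\delta^{kn})}.
\]
\end{proposition}

\begin{proof}
Since $f^*$ is invertible on cohomology, we can write $\omega=(f^n)^*\beta_n+dd^cv_n$ on $X$. Here $\beta_n$ and $v_n$ are smooth, with $C^1$-norms at most $e^{Cn+C}$. Let $v$ be the pull-back to $\Vh$ of the continuous function $(f'^n)_*(v_n\circ\nu)$. Outside a proper analytic subset of $\Vh$, the form
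\[
\Theta_0:=(\pi_n)_*(\pi_0^*\omega+\pi_n^*\omega)=\deg(f'^n)(\beta_n+\omega)+dd^cv
\]
is smooth and positive. Therefore $|v|\le M$ and $dd^cv\ge-M\oh$ on all of $\Vh$, with $M=e^{Cn+C}$. A sum of powers of positive $(1,1)$-forms is at most the power of their sum. So our integral is bounded by the integral of $W\wedge\Theta_0^{l+1}$ over the points of $\{u_E\ge-2t\}$ outside that analytic subset.

Put $\kappa:=1/(C\delta^n)$. By Lemma \ref{lem:pairing}, $v$ is $\kappa$-H\"older on $\{u_E\ge-2t-4\}$ with constant $e^{C(t+n)}$. The function
\[
v':=\max\{v+Mu_E,\,-M(2t+2)\}
\]
equals $v+Mu_E$ near $\{u_E\ge-2t\}$ and is constant on $\{u_E\le-2t-3\}$. It is thus $\kappa$-H\"older on all of $\Vh$, with norm at most $H:=e^{C(t+n)}$. For a large constant $C'\ge1$, put $w:=v'/(C'M)$. The current $\Theta:=\oh+dd^cw$ is positive, and $\Theta_0\le C'M\Theta$ near $\{u_E\ge-2t\}$.

It remains to estimate the Bedford--Taylor integrals $J_j:=\int W\wedge\Theta^j\wedge\oh^{l+1-j}$. We use the induction of \cite{DS09}. For $0<r\le1$, choose a smooth function $w_r$ with $|w-w_r|\lesssim Hr^\kappa$ and $\|w_r\|_{C^2}\lesssim Hr^{-2}$. Integration by parts gives
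\[
J_j\lesssim Hr^{-2}J_{j-1}+\Big|\int(w-w_r)\,dd^cW\wedge\Theta^{j-1}\wedge\oh^{l+1-j}\Big|\lesssim Hr^{-2}J_{j-1}+Hr^\kappa ,
\]
where the last mass is bounded in cohomology. We have $J_0\le\varepsilon$. Taking $r^3=\varepsilon^{(\kappa/3)^{j-1}}$ at step $j$, we get $J_j\le(CH)^j\varepsilon^{(\kappa/3)^j}$. The result follows because $l+1\le k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the following statement for every $V$. Put $S_0:=[V]\wedge\omega^q$.

\begin{theorem}\label{thm:V}
Let $V$ be irreducible with $f^{-1}(V)=V$, and assume that it supports a current of $\Cc_p$ on which $c$ is positive. Then $c(S_0)>0$, and $L^nS_0/c(S_0)$ converges to a current $T_V$ of mass $1$. This current is fixed by $L$ and has no mass on proper analytic subsets of $V$. There is a proper totally invariant analytic subset $\Ec_V$ of $V$ such that
\[
\|L^nS-c(S)T_V\|_{C^{-2}}\lesssim\mathfrak m_n(S):=\int\min\{1,\rho^n\ell_{\Ec_V}\}\,d\sigma_S
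\]
for all $S\in\Cc_p$ supported in $V$.
\end{theorem}

If $q=0$, every such $S$ is a multiple of $[V]$, and the hypothesis forces $L[V]=[V]$. The theorem then holds with $\Ec_V=\emptyset$. For $q\ge1$ we take $\Ec_V$ from Lemma \ref{lem:drift}. By Lemma \ref{lem:lift}, \eqref{eq:kernel} and \eqref{eq:degrees}, a current $S=\pi_*R$ supported in $V$ satisfies
\[
c(S)=c(\pi_*\alpha_R)\lesssim\|R\|\,c(\pi_*\oh^q)\lesssim\|R\|\,c(S_0).
\]
Hence $c(S_0)>0$.

The proof rests on three estimates, established in Sections \ref{sec:near}, \ref{sec:exact} and \ref{sec:class}.

\begin{proposition}\label{prop:near}
There is $B>1$ such that, for $S\in\Cc_p$, $n,N\ge0$ and $t\ge1$,
\[
\|L^n(h_{E,t}L^NS)\|\lesssim\int P^Nh_{E,t}\,d\sigma_S+B^Nt^{-1}\|S\| .
\]
\end{proposition}

\begin{proposition}\label{prop:exact}
For a positive closed $(q,q)$-current $R$ on $\Vh$, $n\ge0$ and $t\ge1$,
\[
\|L^n\pi_*(R-\alpha_R)\|_{C^{-2}}\lesssim\|L^n(h_{E,t}\pi_*R)\|+\big(t^{-1}+(t+n)(\delta^k\rho_0)^n\big)\|R\| .
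\]
\end{proposition}

\begin{proposition}\label{prop:class}
Let $\alpha$ be a smooth closed real $(q,q)$-form on $\Vh$ with $c(\pi_*\alpha)=0$. Then the class of $\lambda^{-n}(\pi_0)_*\pi_n^*\alpha$ in $H^{q,q}(\Vh)$ has norm $\lesssim\rho^n\|\alpha\|_\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:V}]
By \eqref{eq:delta}, we can choose $\beta_1>0$ with $e^{2\beta_1}\delta^k\rho_0<1$. Then choose $0<\beta<1/2$ with $B^\beta<e^{\beta_1}$. Given $n$, set $N:=\lfloor\beta n\rfloor$ and $t:=e^{\beta_1n}$. Note that $\mathfrak m_n(S)\ge\rho^n\|S\|$.

\smallskip
\emph{Step 1: reduction to smooth forms.} Let $S\in\Cc_p$ be supported in $V$. Let $R$ be any positive closed current on $\Vh$ with $\pi_*R=L^NS$ and $\|R\|\lesssim\|S\|$. One exists by Lemma \ref{lem:lift}. Lemma \ref{lem:drift} and the bound $h_{E,t}\le1$ give $P^Nh_{E,t}\lesssim\min\{1,\rho^n\ell_{\Ec_V}\}$. Apply Propositions \ref{prop:near} and \ref{prop:exact} with $n-N\ge n/2$ in place of $n$. We obtain
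\begin{equation}\label{eq:step1}
\|L^nS-L^{n-N}\pi_*\alpha_R\|_{C^{-2}}\lesssim\mathfrak m_n(S).
\end{equation}
Moreover $\|\alpha_R\|_\infty\lesssim\|S\|$ and $c(\pi_*\alpha_R)=c(S)$.

\smallskip
\emph{Step 2: smooth forms with $c=0$.} Let $\alpha$ be as in Proposition \ref{prop:class}, with $\|\alpha\|_\infty\le1$. Write $\alpha=\alpha^+-\alpha^-$, with $\alpha^\pm$ smooth, closed, positive and at most $C\oh^q$. The function $\ell_{\Ec_V}$ is integrable on $\Vh$, so $\mathfrak m_n(\pi_*\alpha^\pm)\lesssim\rho^n$. By \eqref{eq:graph} and \eqref{eq:degrees}, we may use \eqref{eq:step1} for $\pi_*\alpha^\pm$ with the lifts
\[
R^\pm:=\lambda^{-N}(\pi_0)_*\pi_N^*\alpha^\pm .
\]
Proposition \ref{prop:class} gives $\|\alpha_{R^+}-\alpha_{R^-}\|_\infty\lesssim\rho^N$. Hence $L^{n-N}\pi_*(\alpha_{R^+}-\alpha_{R^-})$ has mass $\lesssim\rho^N$. After increasing $\rho$, we get
\begin{equation}\label{eq:step2}
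\|L^n\pi_*\alpha\|_{C^{-2}}\lesssim\rho^n\|\alpha\|_\infty .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Apply \eqref{eq:step1} to $S$ and to $c(S)c(S_0)^{-1}S_0$. The difference of the two resulting smooth forms satisfies the hypothesis of Step 2. So \eqref{eq:step2} yields
\[
\big\|L^nS-c(S)c(S_0)^{-1}L^nS_0\big\|_{C^{-2}}\lesssim\mathfrak m_n(S).
\]
Take $S=LS_0=\lambda^{-1}[V]\wedge f^*\omega^q$, which is at most $CS_0$. We find $\|L^{n+1}S_0-L^nS_0\|_{C^{-2}}\lesssim\rho^n$. Thus $L^nS_0/c(S_0)$ converges exponentially fast to an invariant current $T_V$ of mass $1$, and the stated estimate follows. That $T_V$ has no mass on proper analytic subsets of $V$ is Lemma \ref{lem:nomass} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V=X$ and $\Ec:=\Ec_X$. Then $T_X=T^+$, and \eqref{eq:main} holds. By dominated convergence, $L^n(\one_{X\setminus\Ec}S)$ tends to $c(\one_{X\setminus\Ec}S)T^+$. The currents $L^n(\one_\Ec S)$ are supported in $\Ec$, and their masses tend to $c(\one_\Ec S)$. Since $T^+$ has no mass on $\Ec$, the last assertions follow.
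\end{proof}

\section{Estimates of $\|L^n(h_{E,t}L^NS)\|$}\label{sec:near}

Let $\gamma_j$ be the harmonic form in the class $d^{-j}(f^j)_*\{\omega^l\}$, so that $\gamma_0=\omega^l$. These forms are uniformly bounded, because $f_*$ on $H^{l,l}$ is the transpose of $f^*$ on $H^{p,p}$. Since $f^*f_*=d_k$ on cohomology, the $dd^c$-lemma gives
\begin{equation}\label{eq:gamma}
\gamma_j=\frac d{d_k}f^*\gamma_{j+1}+dd^cU_j
\end{equation}
with uniformly bounded smooth forms $U_j$. If $p=k$, we take $U_j=0$. Write $h:=h_{E,t}$.

\begin{lemma}\label{lem:local}
For $S\in\Cc_p$ and all $n\ge0$, we have $\displaystyle\Big|\,\|L^n(hS)\|-\int hS\wedge\gamma_n\Big|\lesssim t^{-1}\|S\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj}, \eqref{eq:gamma} and integration by parts, for $i\ge1$,
\[
\int L^i(hS)\wedge\gamma_j=\int L^{i-1}(hS)\wedge\gamma_{j+1}+\int L^i(dd^ch\wedge S)\wedge U_j .
\]
By \eqref{eq:cutoff}, we can write
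\[
dd^ch\wedge S=Ct^{-1}\omega\wedge S-(Ct^{-1}\omega-dd^ch)\wedge S .
\]
This is a difference of two currents of $\Cc_{p+1}$, each of mass $Ct^{-1}\|S\|$. By \eqref{eq:growth}, the last integral is $O(\rho_0^it^{-1}\|S\|)$. Now sum over $i+j=n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:near}]
Iterating \eqref{eq:gamma} gives $\gamma_n=(d/d_k)^N(f^N)^*\gamma_{n+N}+dd^cU$. Here $\|U\|_\infty\lesssim B^N$ for a constant $B>1$. By \eqref{eq:proj},
\[
\int h\,L^NS\wedge\gamma_n=\int(P^Nh)\,S\wedge\gamma_{n+N}+\int dd^ch\wedge L^NS\wedge U .
\]
The first term on the right is $\lesssim\int P^Nh\,d\sigma_S$. The second is $\lesssim B^Nt^{-1}\|S\|$, by the decomposition of $dd^ch$ used above. It remains to apply Lemma \ref{lem:local} to $L^NS$.
\end{proof}

\section{Estimates of $\langle L^n\pi_*(R-\alpha_R),\varphi\rangle$}\label{sec:exact}

We prove Proposition \ref{prop:exact}. Let $\varphi$ be a real test form with $\|\varphi\|_{C^2}\le1$. Put $h:=h_{E,t}$ and $\chi:=1-h$. We use the notation of Section \ref{sec:reg} with
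\[
s:=C_1(t+n)\delta^{kn},
\]
where $C_1$ is a large constant. Then
\[
\langle L^n\pi_*(R-\alpha_R),\varphi\rangle=\langle L^n\pi_*R',\varphi\rangle+\langle L^n(\chi\pi_*R''),\varphi\rangle+\langle L^n(h\pi_*R''),\varphi\rangle .
\]

For fixed $n,s,t$, the first two terms are linear and weakly continuous in $R$. Indeed, $R'$ and $R''$ are differences of positive closed currents which depend continuously on $R$. We will bound these two terms by multiples of $\|R\|$. By (b), we may therefore assume in the next two subsections that $R$ is smooth, and use \eqref{eq:graph}.

\subsection{Estimate of $\langle L^n\pi_*R',\varphi\rangle$}
Since $|u_s|\le s$ on $\{u\le1-s\}$ and $|u_s|=|u|\le s$ elsewhere, we have $\pm\Lc^{u_s\eta-\zeta}(R)\le Cs\,\Lc^{\Omega^{m-1}}(R)$. The form $\Lc^{\Omega^{m-1}}(R)$ is positive and closed, of bidegree $(q-1,q-1)$, and its class has norm $\lesssim\|R\|$. Stokes' theorem on $\Gamma_n$ and \eqref{eq:degrees} give
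\begin{align*}
|\langle L^n\pi_*R',\varphi\rangle|&=\lambda^{-n}\Big|\int\pi_n^*\Lc^{u_s\eta-\zeta}(R)\wedge\pi_0^*dd^c\varphi\Big|
\lesssim s\lambda^{-n}\int\pi_n^*\Lc^{\Omega^{m-1}}(R)\wedge\pi_0^*\oh^{l+1}\\
&\lesssim sD_{q-1}(n)\|R\|\lesssim(t+n)(\delta^k\rho_0)^n\|R\| .
\end{align*}

\subsection{Estimate of $\langle L^n(\chi\pi_*R''),\varphi\rangle$}
By Stokes' theorem, this term equals
\[
-\lambda^{-n}\int\pi_n^*\Lc^{(u_s-u)\eta}(R)\wedge dd^c(\pi_n^*\chi\cdot\pi_0^*\varphi).
\]
The last factor is supported in $\{u_E\circ\pi_n\ge-2t\}$. It is the pull-back of a form on $X\times X$ of sup-norm at most $e^{Ct}$. So it is bounded above and below by $\pm e^{Ct}(\pi_0^*\omega+\pi_n^*\omega)^{l+1}$. By Lemma \ref{lem:reg}(1) and (2), Proposition \ref{prop:holder} applies to $W/(C\|R\|)$ with $\varepsilon=e^{-s}$. If $C_1$ is large enough, we get
\[
|\langle L^n(\chi\pi_*R''),\varphi\rangle|\le e^{C(t+n)}\exp\Big(-\frac{s}{C\delta^{kn}}\Big)\|R\|\le t^{-1}\|R\| .
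\]

\subsection{Estimate of $\langle L^n(h\pi_*R''),\varphi\rangle$}
Here $R$ is arbitrary. By Lemma \ref{lem:reg}(3),
\[
|\langle L^n(h\pi_*R''),\varphi\rangle|\lesssim\|L^n(h\pi_*R)\|+\|L^n(h\pi_*Q)\| .
\]
Lemma \ref{lem:local} and Lemma \ref{lem:reg}(2) give
\[
\|L^n(h\pi_*Q)\|=c_0\int hR\wedge\gamma_n+\int hQ_0\wedge\gamma_n+\int dd^ch\wedge W\wedge\gamma_n+O(t^{-1}\|R\|).
\]
By Lemma \ref{lem:local} again, the first integral equals $\|L^n(h\pi_*R)\|+O(t^{-1}\|R\|)$. The function $u_E$ is quasi-plurisubharmonic on $\Vh$ and is not identically $-\infty$ there. Hence $\|h\|_{L^{m+1}(\Vh)}\lesssim t^{-1}$, and the second integral is $O(t^{-1}\|R\|)$ by H\"older's inequality. The third is $O(e^{Ct-s}\|R\|)$, which is $O(t^{-1}\|R\|)$ for large $C_1$.

Adding the three estimates proves Proposition \ref{prop:exact}.\qed

\section{Estimates of the class of $\lambda^{-n}(\pi_0)_*\pi_n^*\alpha$}\label{sec:class}

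This is where the irreducibility of $V$ matters. For $q=1$, estimates of the following kind come from the Hodge index theorem \cite{BFJ,Truong,DF}. Related inequalities for products of $(1,1)$-classes appear in \cite{HJ}. We need arbitrary $(q,q)$-classes.

\begin{lemma}\label{lem:det}
Let $M$ be a connected compact K\"ahler manifold of dimension $m$, let $0<q<m$, and put $n_0:=\binom mq$. Let $a,b$ be smooth closed semi-positive $(1,1)$-forms such that
\[
\int a^j\wedge b^{m-j}\le Ke^{-\tau|j-q|}\qquad\text{for }0\le j\le m,
\]
where $K>0$ and $\tau\ge0$. Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be smooth closed real forms with $\pm\alpha_i\le a^q$ and $\pm\beta_j\le b^{m-q}$. Then
\[
\Big|\det\Big(\int\alpha_i\wedge\beta_j\Big)\Big|\le C_mK^2e^{-\tau/n_0},
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
By perturbation, we may assume that $a,b$ are K\"ahler. Put $\Omega_x:=e^xa+b$ for $|x|\le\tau$. Its volume is $\lesssim Ke^{qx}$. Let $\|\cdot\|_x$ be the Hodge norm on cohomology, that is, the least $L^2$-norm of a representative for $\Omega_x$. It depends smoothly on $x$. Let $G(x)$ be the Gram determinant of the classes of $\alpha_1,\alpha_2$; we may assume these classes independent. We claim that
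\begin{equation}\label{eq:gram}
-G'(x)/G(x)\le2q-1/n_0 .
\end{equation}

Fix $x$. At a given point, diagonalize $\partial_x\Omega_x=e^xa$ with respect to $\Omega_x$. Its eigenvalues $\epsilon_i$ lie in $[0,1]$. Let $\gamma_{IJ}$ be the coefficients of a $(q,q)$-form $\gamma$ in the associated orthonormal basis. Then
\[
-\partial_x\big(|\gamma|_x^2\,d\mathrm{vol}_x\big)=\sum_{I,J}w_{IJ}|\gamma_{IJ}|^2\,d\mathrm{vol}_x,\qquad
w_{IJ}:=\sum_{i\in I\cap J}\epsilon_i-\sum_{i\notin I\cup J}\epsilon_i .
\]
We always have $w_{IJ}\le q$, and $w_{IJ}\le q-1$ when $I\ne J$. Since $w_{II}+w_{JJ}=2w_{IJ}$, at most one index $I_0$ satisfies $w_{I_0I_0}>q-1$. Suppose that the trace $\sum_I\gamma_{II}$ vanishes. The Cauchy--Schwarz inequality then gives $|\gamma_{I_0I_0}|^2\le(1-1/n_0)|\gamma|^2$, and so
\[
\sum_{I,J}w_{IJ}|\gamma_{IJ}|^2\le(q-1/n_0)|\gamma|^2 .
\]

The trace of a harmonic form is a harmonic function, hence a constant, as $M$ is connected. The plane spanned by the $\Omega_x$-harmonic representatives of $\alpha_1,\alpha_2$ therefore has an orthonormal basis in which one form has trace identically zero. Keep these representatives fixed and vary the metric. Their Gram determinant is at least $G$, with equality at $x$, so it has the same derivative as $G$ there. This proves \eqref{eq:gram}.

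The pointwise norms for $\Omega_x$ satisfy $|\alpha_i|\lesssim e^{-qx}$ and $|\beta_j|\lesssim1$. Hence $\|\alpha_i\|_\tau^2\lesssim Ke^{-q\tau}$ and $\|\beta_j\|_{-\tau}^2\lesssim Ke^{-q\tau}$. By \eqref{eq:gram}, the square of our determinant is
\[
\lesssim G(-\tau)\|\beta_1\|_{-\tau}^2\|\beta_2\|_{-\tau}^2\lesssim e^{2\tau(2q-1/n_0)}(Ke^{-q\tau})^4=K^4e^{-2\tau/n_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
Assume $\|\alpha\|_\infty\le1$. For smooth closed real forms on $\Vh$ of complementary bidegrees, put
\[
B_n(\alpha,\beta):=\lambda^{-n}\int_{\Gamma_n}\pi_n^*\alpha\wedge\pi_0^*\beta .
\]
By Poincar\'e duality, it suffices to show that $|B_n(\alpha,\beta)|\lesssim\rho^n$ when $\|\beta\|_\infty\le1$. By \eqref{eq:graph} and \eqref{eq:growth},
\[
B_n(\alpha,\omega^l)=O(\rho_0^n),\qquad B_n(\omega^q,\omega^l)=\|L^nS_0\|\longrightarrow c(S_0)>0 .
\]
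If $l=0$, then $\beta$ is constant and we are done. Otherwise, apply Lemma \ref{lem:det} on $\Gamma_n$ with $a=C\pi_n^*\oh$ and $b=C\pi_0^*\oh$. By \eqref{eq:degrees}, we may take $K=C\lambda^n$ and $e^{-\tau}=\rho_0^{n/m}$. This gives
\[
\big|B_n(\alpha,\beta)B_n(\omega^q,\omega^l)-B_n(\alpha,\omega^l)B_n(\omega^q,\beta)\big|\lesssim\rho^n .
\]
Finally $|B_n(\omega^q,\beta)|\lesssim D_q(n)\lesssim1$, and the result follows.
\end{proof}

\section{Green currents of the exceptional sets}\label{sec:Green}

We first complete the proof of Theorem \ref{thm:V}, still with $q\ge1$.

\begin{lemma}\label{lem:nomass}
The current $T_V$ has no mass on any proper analytic subset $A$ of $V$.
\end{lemma}

\begin{proof}
Let $h:=h_{A,t}$. For a smooth $(q,q)$-form $\xi$ on $\Vh$, put
\[
I_j(\xi):=\lambda^{-j}\int_{\Gamma_j}\pi_j^*\xi\wedge\pi_0^*(h\omega^l).
\]
Decompose $dd^ch$ as in Lemma \ref{lem:local} and use \eqref{eq:degrees}. For smooth $U$, this gives
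\[
|I_j(dd^cU)|\lesssim t^{-1}D_{q-1}(j)\|U\|_\infty\lesssim t^{-1}\rho_0^j\|U\|_\infty .
\]

Choose a finite-dimensional space of smooth closed $(q,q)$-forms on $X$ which contains $\omega^q$ and maps isomorphically onto $\pi^*H^{q,q}(X)$. Let $\xi_i$ be the form of this space which has the same class on $\Vh$ as $\lambda^{-i}(f^i)^*\omega^q$. This class contains a positive form of mass $\lesssim D_q(i)$, so the $\xi_i$ are uniformly bounded.

The kernel of $\pi^*$ on cohomology is preserved by $f^*$, since $\pi_0^*\pi^*f^*=\pi_1^*\pi^*$ on $\Gamma_1$ and $\pi_0^*$ is injective. Hence
\[
\lambda^{-1}f^*\xi_i=\xi_{i+1}+dd^cU_i\quad\text{on }\Vh,
\]
with uniformly bounded smooth forms $U_i$. Since $I_{j+1}(\xi_i)=I_j(\lambda^{-1}f^*\xi_i)$, we obtain
\[
\int h\,d\sigma_{L^nS_0}=I_n(\xi_0)=I_0(\xi_n)+\sum_{i<n}I_{n-1-i}(dd^cU_i)\lesssim\int_{\Vh}h\,\oh^m+t^{-1}\lesssim t^{-1}.
\]
Let $n\to\infty$ and then $t\to\infty$, and recall that $h=1$ on $A$.
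\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The iterates of $f$ have simple action, with the same functional $c$. Since $f$ is finite and open, it permutes the components of a totally invariant analytic set, and each component is totally invariant under an iterate.

Start from $X$. Whenever an exceptional set $V$ has been obtained, apply Theorem \ref{thm:V} to $V$ and a suitable iterate, and add the exceptional components of $\Ec_V$. Dimensions drop, so this produces a finite family $V_0=X,V_1,\dots,V_r$. Let $N$ be a common multiple of the orders of the iterates used, and put $T_i:=T_{V_i}$. Property (1) holds. It implies that $T_i$ can be supported in an analytic set $A$ only if $V_i\subset A$. In particular, the $T_i$ are distinct. For the moment, define the $Z_i$ using only the members of this family.

Let $S\in\Cc_p$ be carried by $Z_i$. The part of $S$ on $\Ec_{V_i}$ is carried by components which are not exceptional. So $c$ vanishes on this part, and the masses of its normalized inverse images tend to $0$ exponentially fast by \eqref{eq:growth}. Theorem \ref{thm:V}, applied to the rest of $S$, gives $L^{nN}S\to c(S)T_i$.

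If $S$ is carried by $Z_i\cap Z_j$ with $i\ne j$, then $c(S)T_i=c(S)T_j$, so $c(S)=0$. The constructible sets $Z_i$ cover $X$. Decomposing an arbitrary $S$ by (a), we obtain the formula in (2).

Let $V$ be any exceptional set. The current $T_V$ is fixed by an iterate of $L$, so the formula shows that $T_V=\sum a_iT_i$ with $a_i\ge0$. If $a_i>0$, then $V_i\subset V$. Also $T_V$ has mass on $V_i$, which forces $V_i=V$. Our family thus contains every exceptional set, and this completes the proof of (1) and (2).

For (3), we may assume $S=[H]$ with $H$ irreducible. Let $V_i$ be minimal among the exceptional sets containing $H$. If $H\subset\Ec_{V_i}$, then $H$ lies in a component which is not exceptional, and $\|L^n[H]\|$ tends to $0$ exponentially fast. Otherwise $\ell_{\Ec_{V_i}}$ is integrable on $H$, and Theorem \ref{thm:V} gives exponential convergence to $c([H])T_i$.
\end{proof}

\end{document}
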